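\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\tr}{Tr}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

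\title{Kernels and Multipliers on $H$-Type Groups:\\ A Direct Proof of Calzi's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\section*{Abstract}
Consider, on an $H$-type group, the central derivatives together with some linear combinations of partial sub-Laplacians. Calzi proved that a rationality condition on the coefficients is equivalent to each of several properties of the joint functional calculus, among which: i) integrable kernels have continuous multipliers; ii) Schwartz kernels have Schwartz multipliers. We give a short proof of this theorem, in which the Schwartz multiplier is obtained from one explicit integral and one change of variables. We also recover his sufficient conditions for sub-Laplacians and the whole centre on more general $2$-step groups, with a stronger conclusion in place of i).
\end{small}

\section{Introduction}

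Let $\Lc$ be a Rockland family of $q$ operators on a stratified group $G$ (see Section~\ref{sec:prel}), and denote by $\Kc(m)$ the convolution kernel of $m(\Lc)$. Three features of the inverse Fourier transform are shared by $\Kc$ (cf.~\cite{Hul,Mar,MRT,C1}):
\begin{itemize}
\item $\Kc$ is an isometry of $L^2(\beta)$ into $L^2(G)$ for a suitable Radon measure $\beta$ on $\R^q$;
\item $\Kc(m)(g)=\int m(\lambda)\chi(\lambda,g)\,\dd\beta(\lambda)$ for $m\in L^1(\beta)$, where $\chi$ is bounded and unique up to null sets;
\item Schwartz multipliers have Schwartz kernels (Hulanicki's theorem).
\end{itemize}
Two further features may fail. They concern an arbitrary $m\in L^\infty(\beta)$:
\begin{itemize}
\item[$(RL)$] $\Kc(m)\in L^1(G)$ implies that $m$ has a representative in $C_0(\R^q)$;
\item[$(S)$] $\Kc(m)\in\Sc(G)$ implies that $m$ has a representative in $\Sc(\R^q)$.
\end{itemize}

For a natural class of families on $H$-type groups, Calzi~\cite[Theorem 7.4]{C2} showed that $(RL)$, $(S)$, the continuity of $\chi$ and functional completeness are all equivalent to a rationality condition. He deduced this from sufficient conditions valid on a larger class of groups~\cite[Theorems 5.2, 5.3 and 6.2]{C2}. Our aim is to give a simpler proof of the equivalence and of these sufficient conditions. We do not discuss the separate results of~\cite{C2} on abelian groups, on products, and on families containing only part of the centre.

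The proof of $(S)$ in~\cite{C2} adapts the method of Astengo, Di Blasio and Ricci~\cite{ADR1,ADR2}, which is also the basis of~\cite{FRY}. One attaches to the kernel a Taylor series in the central frequency $\omega$, as in Geller's work~\cite{Gel}, realizes the series by the theorem of Borel or Whitney, and interpolates the remainder. In~\cite{C2} the series is built by induction on the dimension of the centre, and $(RL)$ is needed at each step.

On $H$-type groups we replace this scheme with a formula. The Euclidean Fourier transform of the kernel is a Schwartz function $F$ of $\omega$ and of some squared radii. If $\check F$ is the Fourier transform of $F$ in the squared radii, then
\begin{equation}\label{eq:intro}
M(\lambda,\omega)=\int_{\R^n}\check F(\tau,\omega)\prod_{j=1}^n\frac{\exp\big(i\lambda_j\arctan(\tau_j\abs{\omega})/\abs{\omega}\big)}{\sqrt{1+\tau_j^2\abs{\omega}^2}}\,\dd\tau
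\end{equation}
interpolates the values of the multiplier. The integrand is smooth at $\omega=0$, and an integration by parts shows that $M$ is a Schwartz function. The required multiplier is the composite of $M$ with a suitable section of a linear map. For fixed $\omega$, the identity behind~\eqref{eq:intro} is a known form of Mehler's formula: see Lerner~\cite[Section 2.1]{Ler}, and also~\cite[Section 5]{GP} and~\cite[Appendix B.3]{BFG}. To our knowledge, it has not been used to produce Schwartz extensions. The continuity of $\chi$ rests, as in~\cite{C2}, on the equidistribution of lattice points in polytopes, of which we give a much shorter proof.

The paper is organized as follows. Section~\ref{sec:prel} contains the definitions and some elementary lemmas. In Section~\ref{sec:iso} we introduce our families and write down the classical Laguerre expansions of their kernels. Sections~\ref{sec:RL} and~\ref{sec:S} deal with $(RL)$ and $(S)$, respectively. The equivalence, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:H}; it does not depend on Subsection~\ref{sub:general}, which serves only for the more general groups. Besides the three facts listed above and the Laguerre calculus, the only substantial result we quote is Stein's extension theorem.

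\section{Preliminaries}\label{sec:prel}

\subsection{General Definitions and Notation}

We put $\N=\{0,1,\dots\}$ and $\R_+=[0,\infty)$, and $c$ denotes constants which may vary from line to line. The group $G$ is $2$-step stratified. We identify it with its Lie algebra $\gf_1\oplus\gf_2$ and write its elements as $(x,t)$. A basis $T_1,\dots,T_d$ of $\gf_2$ identifies $\gf_2^*$ with $\R^d$.

A Rockland family is a finite, commuting, jointly hypoelliptic family of formally self-adjoint, homogeneous, left-invariant differential operators without constant terms. It has a joint functional calculus, and $m(\Lc)\varphi=\varphi*\Kc(m)$. The measure $\beta$ has the same null sets as the spectral measure, so that its support is the joint spectrum $\Sigma$ (cf.~\cite[Chapter 3]{Mar}; for Hulanicki's theorem in this generality, see~\cite[Proposition 4.2.1]{Mar}). \emph{All our operators have homogeneous degree $2$}, so that $\Sigma$ is a cone.

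\begin{definition}
The family $\Lc$ is \emph{functionally complete} if $m$ agrees $\beta$-almost everywhere with a polynomial whenever $m(\Lc)$ is a differential operator. Two families are \emph{functionally equivalent} if each is a Borel function of the other.
\end{definition}

The next lemma is~\cite[Proposition 2.10]{C2}, and we prove it in essentially the same way.

\begin{lemma}\label{lem:complete}
Property $(S)$ implies functional completeness.
\end{lemma}

\begin{proof}
Suppose that $m(\Lc)$ is a differential operator $D$, necessarily left-invariant, and let $e(\lambda)=e^{-\abs{\lambda}^2}$. Then $\Kc(me)=D\Kc(e)\in\Sc(G)$. Hence $me$ is essentially bounded, and by $(S)$ we may take $m$ smooth. Conjugating $D$ with the dilations, we see that $m(s^2\,\cdot\,)(\Lc)$ is a polynomial in $s>0$, of degree at most $N$, say. The Lagrange interpolation formula in $s$ passes from the operators to their continuous multipliers, so that $m(s^2\lambda)$ is a polynomial in $s$ of degree at most $N$ for each $\lambda\in\Sigma$. Let $P$ be the Taylor polynomial of $m$ of order $N$ at $0$. For $\lambda\in\Sigma$, the polynomial $(m-P)(s^2\lambda)$ has degree at most $2N$ and is $O(s^{2N+2})$ as $s\to0$. Thus $m=P$ on $\Sigma$.
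\end{proof}

\subsection{Extension of Smooth Functions}

For a non-empty open convex cone $W\subseteq\R^q$, let $\Sc(W)$ be the Fr\'echet space of smooth functions on $W$ whose derivatives are all bounded and rapidly decreasing. Its elements extend continuously to $\overline W$.

\begin{lemma}\label{lem:ext}
There is a linear extension operator $\Sc(W)\to\Sc(\R^q)$.
\end{lemma}

\begin{proof}
If $W\neq\R^q$, then $W$ is, after a rotation, the region above the graph of a Lipschitz function. By Stein's theorem~\cite[Chapter VI, \S3]{Ste}, such a region has a linear extension operator $E$ which is bounded, for every $N$, between the spaces of functions with bounded weak derivatives up to order $N$. Take $\psi\in C_c^\infty(\R^q)$ whose translates $\psi_j$, $j\in\Z^q$, satisfy $\sum_j\psi_j^2=1$. For $g\in\Sc(W)$, each of the above norms of $\psi_jg$ decreases rapidly in $j$. Therefore $\sum_j\psi_jE(\psi_jg)$ is a Schwartz extension of $g$.
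\end{proof}

From now on, $U=(0,\infty)^n$. The following fact goes back to Whitney~\cite{Whi}.

\begin{lemma}\label{lem:even}
If $g\in\Sc(\R^n\times\R^d)$ is even in each of its first $n$ variables, then the function $F(\rho,\omega)=g(\sqrt{\rho_1},\dots,\sqrt{\rho_n},\omega)$ belongs to $\Sc(U\times\R^d)$.
\end{lemma}

\begin{proof}
Differentiating $F$ in $\rho_j$ amounts to replacing $g$ with
\[
\frac{\partial_jg(u,\omega)}{2u_j}=\frac12\int_0^1(\partial_j^2g)(u_1,\dots,su_j,\dots,u_n,\omega)\,\dd s.
\]
This is again a Schwartz function with the same symmetries: use the left-hand side for $\abs{u_j}\geq1$ and the right-hand side for $\abs{u_j}\leq1$. Now iterate.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $W\subseteq\R^q$ be open and let $u\in C^\infty(W\times\R)$. Suppose that every $\lambda\in W$ is the limit, as $r\to0^+$, of points $\lambda_r$ such that $u(\lambda_r,r)=0$. Then $u$ vanishes to infinite order on $W\times\{0\}$.
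\end{lemma}

\begin{proof}
If $\partial_r^iu(\,\cdot\,,0)=0$ for all $i<j$, then Taylor's formula gives $\partial_r^ju(\lambda,0)=j!\lim_{r\to0^+}r^{-j}u(\lambda_r,r)=0$.
\end{proof}

We shall also use that a smooth function on $W\times(\R^d\setminus\{0\})$ extends to a $C^N$ function on $W\times\R^d$ as soon as its derivatives up to order $N$ extend continuously.

\section{Isospectral Families}\label{sec:iso}

\begin{definition}\label{def:iso}
Let $\dim\gf_1=2n$, let $\Lc_1,\dots,\Lc_k$ be commuting left-invariant differential operators, and let $\mu\colon\R^n\to\R^k$ be a linear map which is proper on $\R^n_+$. A \emph{frame} at $\theta\in\gf_2^*$ is a basis $X_1,Y_1,\dots,X_n,Y_n$ of $\gf_1$ such that
\[
\theta([X_i,Y_j])=\delta_{ij},\qquad\theta([X_i,X_j])=\theta([Y_i,Y_j])=0,\qquad\Lc_h=-\sum_{j=1}^n\mu_{hj}(X_j^2+Y_j^2)
\]
for all $i,j,h$. The family $\Lc=(\Lc_1,\dots,\Lc_k,-iT_1,\dots,-iT_d)$ is \emph{isospectral}, with matrix $\mu$, if there is a Euclidean norm on $\gf_2^*$ such that every unit vector $\theta$ has a frame. We call $\mu$, and also $\Lc$, \emph{rational} if
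\[
\dim_\Q\mu(\Q^n)=\dim_\R\mu(\R^n).
\]
\end{definition}

Until the end of Section~\ref{sec:S}, $\Lc$ is isospectral and $\theta$ denotes a unit vector. For $\gamma\in\N^n$ we write $\bar\gamma=2\gamma+(1,\dots,1)$, and we put
\[
V=\mu(\R^n),\qquad K=\ker\mu,\qquad C=\mu(\R_+^n),\qquad\Gamma=\{\mu\bar\gamma\colon\gamma\in\N^n\}.
\]
The interior of $C$ in $V$ is $C^\circ=\mu(U)$, and it contains $\Gamma$. Properness means that $\abs{\lambda}\leq c\abs{\mu\lambda}$ on $\R^n_+$; in particular, $\Gamma$ is closed and discrete. Rationality means that $K\cap\Z^n$ spans $K$. In that case $\mu(\Z^n)$ has rank $\dim V$, so that it is a lattice in $V$.

By properness, some linear combination $\Lc_0=-\sum_ja_j(X_j^2+Y_j^2)$ of the $\Lc_h$ has all $a_j>0$. It is a sub-Laplacian, so that $\Lc$ is a Rockland family. We identify $\gf_1$ with $\gf_1^*$ through the scalar product attached to $\Lc_0$. For every frame, the vectors $\sqrt{a_j}X_j,\sqrt{a_j}Y_j$ are then orthonormal. Consequently, the pairs formed by a unit vector and one of its frames make up a compact set, and all frames span the same volume, which we normalize to $1$. Given a frame, we define $\sigma(x),\rho(\xi)\in\R_+^n$ by
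\[
\sigma_j\Big(\sum_i(x_iX_i+y_iY_i)\Big)=x_j^2+y_j^2,\qquad\rho_j(\xi)=\xi(X_j)^2+\xi(Y_j)^2.
\]
The vector $Q(\xi)=\mu\rho(\xi)$ consists of the symbols of the $\Lc_h$, and does not depend on the frame or on $\theta$.

For each column of $\mu$, add up the planes $\R X_j\oplus\R Y_j$ for which the $j$-th column equals the given one. We call the resulting subspaces the \emph{blocks} at $\theta$. To describe them intrinsically, contract the symbol of $\Lc_h$ with $\theta([x,\,\cdot\,])$. This gives an endomorphism $R_{h,\theta}$ of $\gf_1$, linear in $\theta$, with $R_{h,\theta}X_j=\mu_{hj}Y_j$ and $R_{h,\theta}Y_j=-\mu_{hj}X_j$; define $R_{0,\theta}$ in the same way. The operators $-R_{0,\theta}R_{h,\theta}$ act on the $j$-th plane as the scalars $a_j\mu_{hj}$, which determine the $j$-th column. So the blocks are their joint eigenspaces. They do not depend on the frame, and by Lagrange interpolation their orthogonal projectors are even polynomials in $\theta$.

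\begin{remark}\label{rem:compare}
In~\cite[Theorems 5.3 and 6.2]{C2} it is assumed that, for $\omega\neq0$, the sub-Laplacians have the normal form of Definition~\ref{def:iso} at $\omega/N(\omega)$, where $N$ is a norm and $\mu$ is fixed and rational (there, equal columns are listed only once). Since $N(\omega)^2$ is then a constant multiple of $\tr R_{0,\omega}^2$, the norm is Euclidean, and these families are isospectral and rational. The proof of~\cite[Theorem 5.2]{C2} takes place in the same situation, with blocks independent of $\theta$.
\end{remark}

We now recall the Laguerre calculus (cf.~\cite{Fol,Tha}). Let $L_q$ be the $q$-th Laguerre polynomial and put $\ell_q(s)=e^{-s/2}L_q(s)$. The $\ell_q$ are orthonormal in $L^2(\R_+)$ and bounded by $1$, and
\begin{equation}\label{eq:laguerre}
\sum_{q}L_q(s)w^q=\frac{e^{-sw/(1-w)}}{1-w}\quad(\abs w<1),\qquad\int_0^\infty e^{-zs}L_q(s)\,\dd s=\frac{(z-1)^q}{z^{q+1}}\quad(\operatorname{Re}z>0).
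\end{equation}
We write $\ell_\gamma(s)=\prod_j\ell_{\gamma_j}(s_j)$ for $s\in\R^n_+$. Under the Fourier transform in $t$, at the frequency $\omega=r\theta$ with $r>0$, the operators $-X_j^2-Y_j^2$ become twisted Laplacians acting on separate planes. Such an operator has the eigenvalues $r(2q+1)$. Its $q$-th spectral projector is the twisted convolution with $\frac r{2\pi}\ell_q(r\abs z^2/2)$, a function whose Fourier transform is $2(-1)^q\ell_q(2\abs\zeta^2/r)$. Taking tensor products, one gets the standard formulae (cf.~\cite[Section 2]{MM} and~\cite[Section 4.4]{Mar})
\begin{align}
\int m\,\dd\beta&=(2\pi)^{-n-d}\int_{\R^d}\sum_{\gamma\in\N^n}m(\abs\omega\mu\bar\gamma,\omega)\,\abs\omega^n\,\dd\omega,\label{eq:beta}\\
\chi\big((\abs\omega p,\omega),(x,t)\big)&=\frac{e^{i\omega(t)}}{\card\{\gamma\colon\mu\bar\gamma=p\}}\sum_{\mu\bar\gamma=p}\ell_\gamma\big(\abs\omega\sigma(x)/2\big)\qquad(p\in\Gamma,\ \omega\neq0),\label{eq:chi}\\
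\widehat{\Kc(m)}(\xi,\omega)&=2^n\sum_{\gamma\in\N^n}(-1)^{\abs\gamma}m(\abs\omega\mu\bar\gamma,\omega)\,\ell_\gamma\big(2\rho(\xi)/\abs\omega\big).\label{eq:kernel}
\end{align}
Here $\sigma$ and $\rho$ refer to a frame at $\omega/\abs\omega$, and $\hat f(\xi,\omega)=\int f(x,t)e^{-i\xi(x)-i\omega(t)}\,\dd x\,\dd t$. For $m\in L^2(\beta)$, formula~\eqref{eq:kernel} holds in $L^2(\dd\xi)$ for almost every $\omega$. By~\eqref{eq:beta},
\[
\Sigma=\{(\abs\omega p,\omega)\colon p\in\Gamma,\ \omega\neq0\}\cup(C\times\{0\}).
\]

By the generating function in~\eqref{eq:laguerre}, the sum $\sum_{\abs\gamma=q}\ell_\gamma(s)$, in any number of variables, is a function of $\sum_js_j$. Apply this within each block. It follows that \emph{the right-hand sides of~\eqref{eq:chi} and~\eqref{eq:kernel} depend on $x$ and $\xi$ only through the lengths of their components in the blocks}. In particular, they do not depend on the frame.

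\section{Property $(RL)$}\label{sec:RL}

The function~\eqref{eq:chi} is an average over the lattice points of a polytope, and we must find its limit as $\omega\to0$. The first lemma is the case of~\cite[Lemma 5.1]{C2} that we need, and the idea of comparing masses by lattice translations comes from there. Our proof is shorter because we pass to the limit before making the comparison. Working with planes instead of blocks also removes the weights which appear in~\cite{C2}.

For $r>0$ and $p\in\Gamma$, let $\nu_{r,p}$ be the uniform probability measure on the finite set $\{r\bar\gamma\colon\mu\bar\gamma=p\}$. For $y\in C$, let $\nu_y$ be the normalized Lebesgue measure, of the appropriate dimension, on the polytope $P_y=\mu^{-1}(y)\cap\R^n_+$.

\begin{lemma}\label{lem:lattice}
Suppose that $\mu$ is rational. Then $\nu_{r,p}\to\nu_y$ weakly as $r\to0$ and $rp\to y$. Moreover, $\nu_y$ depends continuously on $y\in C$.
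\end{lemma}

\begin{proof}
By properness the supports stay in a compact set, so it is enough to identify the limit $\nu$ of a convergent sequence $\nu_{r,p}$. It is a probability measure on $P_y$. Let $I$ be the set of $j$ such that the coordinate $\lambda_j$ does not vanish identically on $P_y$, and put
\[
P^\circ=\{\lambda\in P_y\colon\lambda_j>0\text{ for all }j\in I\},\qquad W=K\cap\R^I.
\]
By convexity, $P^\circ$ is non-empty. It is the interior of $P_y$ in an affine space parallel to $W$. As an intersection of rational subspaces, $W$ is spanned by $W\cap\Z^n$. We claim that
\begin{equation}\label{eq:shift}
\nu(B)\leq\nu(B+v)\qquad\text{if $B\subseteq P_y$ is compact, $v\in W$, and $B+v\subseteq P^\circ$.}
\end{equation}
Choose $v_r\in2r(W\cap\Z^n)$ tending to $v$, and let $B_\eps$ be the open $\eps$-neighbourhood of $B$ in $\R^n$. If $\eps$ and then $r$ are small, the translation by $v_r$ sends the atoms of $\nu_{r,p}$ in $B_\eps$ to atoms of $\nu_{r,p}$. Indeed, it preserves the image under $\mu$, leaves the coordinates outside $I$ unchanged, and keeps those in $I$ positive. Hence $\nu_{r,p}(B_\eps)\leq\nu_{r,p}(\overline{B_{2\eps}}+v)$. In the limit, $\nu(B)\leq\nu(\overline{B_{2\eps}}+v)$, and~\eqref{eq:shift} follows as $\eps\to0$.

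Applying~\eqref{eq:shift} to $v$ and $-v$, we see that $\nu$ is translation-invariant within $P^\circ$, hence a multiple of Lebesgue measure there. Each point of $P_y\setminus P^\circ$ has a compact neighbourhood $B$ in $P_y\setminus P^\circ$ which can be translated into $P^\circ$. Since $B$ is Lebesgue-null, \eqref{eq:shift} gives $\nu(B)=0$. Thus $\nu=\nu_y$.

Finally, each $y\in C$ is a limit of points $rp$ with $r\to0$, so the second assertion follows from the first by a diagonal argument.
\end{proof}

\begin{theorem}\label{thm:chi}
If $\Lc$ is isospectral and rational, then $\chi$ has a continuous representative.
\end{theorem}

\begin{proof}
{\bf1.} For $r>0$, $\gamma\in\N^n$ and $\lambda,s\in\R^n_+$, put
\[
\Phi(r\bar\gamma,r,s)=\ell_\gamma(rs/2),\qquad\Phi(\lambda,0,s)=\prod_jJ_0\big(\sqrt{\lambda_js_j}\big),
\]
where $J_0$ is the Bessel function. The domain of $\Phi$ is closed, and $\Phi$ is continuous on it. To see this, let $r\to0$ and $r(2q+1)\to\lambda$ in one variable. Then the series $L_q(rs/2)=\sum_i\binom qi(-rs/2)^i/i!$ converges termwise to $\sum_i(-\lambda s/4)^i/i!^2=J_0(\sqrt{\lambda s})$, and it is dominated by $\sum_i(qrs)^i/i!^2$. Now~\eqref{eq:chi} reads
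\[
\chi\big((rp,\omega),(x,t)\big)=e^{i\omega(t)}\int\Phi(\lambda,r,\sigma(x))\,\dd\nu_{r,p}(\lambda),\qquad r=\abs\omega>0.
\]

{\bf2.} Choose any frame and define, for $y\in C$,
\[
\chi\big((y,0),(x,t)\big)=\int\Phi(\lambda,0,\sigma(x))\,\dd\nu_y(\lambda).
\]
This is continuous in $(y,x)$ by Lemma~\ref{lem:lattice}. Let us check that it does not depend on the frame or on $\theta$. For $h\in C_c(V)$, polar coordinates in each plane and Fubini's theorem give
\[
\int h(Q(\xi))e^{i\xi(x)}\,\dd\xi=\pi^n\int_{\R^n_+}h(\mu\lambda)\Phi(\lambda,0,\sigma(x))\,\dd\lambda=\pi^n\int_Ch(y)\chi\big((y,0),(x,0)\big)\,\dd\varpi(y),
\]
where $\varpi$ is the image under $\mu$ of Lebesgue measure on $\R^n_+$. The left-hand side involves no frame and $\varpi$ has support $C$, whence our assertion.

{\bf3.} Take a convergent sequence in $\Sigma\times G$ with spectral components $(\abs{\omega_i}p_i,\omega_i)$, where $\omega_i\neq0$. By compactness, we may assume that some frames at $\omega_i/\abs{\omega_i}$ converge to a frame. If $\lim\omega_i\neq0$, then $p_i$ is eventually constant, and the values of $\chi$ converge to its value at the limit. If $\lim\omega_i=0$, the same conclusion follows from Lemma~\ref{lem:lattice} and the uniform continuity of $\Phi$ on compact sets. So $\chi$ is continuous on the closed set $\Sigma\times G$, and Tietze's theorem completes the proof.
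\end{proof}

Property $(RL)$ follows by a standard argument (cf.~\cite{MRT} and~\cite[Section 3]{C1}), which we include.

\begin{lemma}\label{lem:RL}
If $\chi$ has a continuous representative, then $\Lc$ satisfies $(RL)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:chi} and continuity, on $\Sigma\times G$ we have $\abs\chi\leq1$, $\chi(\lambda,0)=1$ and $\chi(\lambda,g^{-1})=\overline{\chi(\lambda,g)}$. For $f\in L^1(G)$, the function $\Mc f(\lambda)=\int f(g)\overline{\chi(\lambda,g)}\,\dd g$ is continuous on $\Sigma$ and bounded by $\lVert f\rVert_1$. For $h\in C_c^\infty(\R^{k+d})$,
\[
\int\bar h\,\Mc f\,\dd\beta=\int_Gf\,\overline{\Kc(h)}=(\Kc(\bar h)*f)(0).
\]
If $f\in C_c^\infty(G)$, the first equality shows that $\Mc(P(\Lc)f)=P\,\Mc f$ for every polynomial $P$, so that $\Mc f\in C_0(\Sigma)$. By density, this holds for all $f\in L^1(G)$. If $f=\Kc(m)$, the last member above is $\Kc(m\bar h)(0)=\int m\bar h\,\dd\beta$. Hence $m=\Mc f$ almost everywhere, and $\Mc f$ extends to an element of $C_0(\R^{k+d})$.
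\end{proof}

\section{Property $(S)$}\label{sec:S}

By~\eqref{eq:kernel}, the values of a multiplier are Laguerre coefficients of the Fourier transform of its kernel. We first interpolate these coefficients by a Schwartz function on $\R^n\times\R^d$, and then descend to $V\times\R^d$. Nothing more is needed when the blocks do not depend on $\theta$, as on $H$-type groups. Since $\Sigma\subseteq V\times\R^d$, it suffices to look for multipliers in $\Sc(V\times\R^d)$.

\subsection{The Case of Constant Blocks}

For $F\in\Sc(U\times\R^d)$, $\gamma\in\N^n$ and $\omega\neq0$, define
\[
c_\gamma(F,\omega)=(-1)^{\abs\gamma}\int_UF(\abs\omega s,\omega)\,\ell_\gamma(2s)\,\dd s.
\]

\begin{lemma}\label{lem:mehler}
For every $F\in\Sc(U\times\R^d)$ there is $M\in\Sc(\R^n\times\R^d)$, depending linearly on $F$, such that $M(\abs\omega\bar\gamma,\omega)=c_\gamma(F,\omega)$ for all $\gamma$ and all $\omega\neq0$, and $M(\,\cdot\,,0)=F(\,\cdot\,,0)$ on $\R^n_+$.
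\end{lemma}

\begin{proof}
Extend $F$ by Lemma~\ref{lem:ext}, and write $F(\rho,\omega)=\int\check F(\tau,\omega)e^{i\tau\cdot\rho}\,\dd\tau$ with $\check F\in\Sc(\R^n\times\R^d)$. Define $M$ by~\eqref{eq:intro}. The Laplace transform in~\eqref{eq:laguerre} gives, for real $a$,
\[
(-1)^q\int_0^\infty e^{ias}\ell_q(2s)\,\dd s=\frac{(1+ia)^q}{(1-ia)^{q+1}}=\frac{e^{i(2q+1)\arctan a}}{\sqrt{1+a^2}}.
\]
Taking $a=\tau_j\abs\omega$ and applying Fubini's theorem, we get $c_\gamma(F,\omega)=M(\abs\omega\bar\gamma,\omega)$.

Next, the function
\[
A(\tau_j,\omega)=\frac{\arctan(\tau_j\abs\omega)}{\abs\omega}=\int_0^{\tau_j}\frac{\dd u}{1+u^2\abs\omega^2}
\]
is smooth on $\R\times\R^d$, with derivatives of polynomial growth, and so is $(1+\tau_j^2\abs\omega^2)^{-1/2}$. Hence $M$ belongs to the space of functions
\[
I_b(\lambda,\omega)=\int_{\R^n}b(\tau,\omega)\,e^{i\sum_j\lambda_jA(\tau_j,\omega)}\,\dd\tau,\qquad b\in\Sc(\R^n\times\R^d).
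\]
These functions are smooth and bounded. Since $(1+\tau_j^2\abs\omega^2)\partial_{\tau_j}A(\tau_j,\omega)=1$, an integration by parts gives
\[
\lambda_jI_b=I_{b'},\qquad b'=i\partial_{\tau_j}\big((1+\tau_j^2\abs\omega^2)b\big).
\]
So the space is stable under multiplication by polynomials in $(\lambda,\omega)$, and therefore also under differentiation. It follows that $M$ is a Schwartz function. The last assertion holds because $A(\tau_j,0)=\tau_j$.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that $\mu$ is rational. Let $M\in\Sc(\R^n\times\R^d)$ be such that, for each $\omega\neq0$, the value $M(\abs\omega\bar\gamma,\omega)$ depends only on $\mu\gamma$. Then there is $m\in\Sc(V\times\R^d)$, depending linearly on $M$, such that $m(\abs\omega\mu\bar\gamma,\omega)=M(\abs\omega\bar\gamma,\omega)$ for all $\gamma$ and all $\omega\neq0$.
\end{lemma}

\begin{proof}
{\bf1.} \emph{For $v\in K$, the derivative $\partial_vM$ vanishes to infinite order on $Z=\R^n_+\times\{0\}$.} We may suppose that $M$ is real and $v\in K\cap\Z^n$. Fix $\theta$ and $\lambda\in U$, and choose $\gamma_r\in\N^n$ so that $r\bar\gamma_r\to\lambda$ as $r\to0^+$. For small $r$ we have $\gamma_r+v\in\N^n$, so that $M(\,\cdot\,,r\theta)$ takes the same value at $r\bar\gamma_r$ and at $r\bar\gamma_r+2rv$. By Rolle's theorem, $\partial_vM(\,\cdot\,,r\theta)$ has a zero between these two points. Since $\theta$ is arbitrary, the claim follows from Lemma~\ref{lem:flat}.

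Consequently, if $u$ is any derivative of $\partial_vM$, then for every $N$
\begin{equation}\label{eq:flat}
\abs{u(z)}\leq c_N\dist(z,Z)^N(1+\abs z)^{-2N}\qquad(z\in\R^n\times\R^d).
\end{equation}
Indeed, this follows from Taylor's formula if $\dist(z,Z)\leq1$, and from the decay of $u$ otherwise.

{\bf2.} \emph{We construct a smooth section of $\mu$ which sends $\Gamma$ to lattice points.} Let $S\colon V\to\R^n$ be a linear right inverse of $\mu$. For each $p\in\Gamma$ choose $\tilde p=\bar\gamma$ with $\mu\bar\gamma=p$; then $\abs{\tilde p}\leq c\abs p$ by properness. Define $\kappa_0\colon V\to K$ by $\kappa_0(y)=\tilde p-Sp$, where $p$ is the point of $\Gamma$ nearest to $y$, with ties broken by an enumeration of $\Gamma$. Since $\Gamma$ lies in a lattice, there is $\delta>0$ such that $\kappa_0$ is constant on $B(p,\delta)$ for every $p\in\Gamma$. Let $\kappa\colon V\to K$ be the convolution of $\kappa_0$ with a smooth probability density supported in $B(0,\delta)$. Then:
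\begin{itemize}
\item[(a)] $Sp+\kappa(p)=\tilde p$ for $p\in\Gamma$;
\item[(b)] $\kappa$ and all its derivatives are $O(1+\abs y)$, since $\kappa_0(y)=O(1+\abs y)$;
\item[(c)] $\dist(Sy+\kappa(y),\R^n_+)\leq c$ for $y\in C$.
\end{itemize}
To see (c), note that all points of $C$ are within a fixed distance of $\Gamma$. Hence $Sy+\kappa(y)$ is an average of points $\tilde p+S(y-p)$ with $\abs{y-p}\leq c$, and $\R^n_+$ is convex.

{\bf3.} For $y\in C^\circ$ and $\omega\neq0$, define
\[
\Lambda=\Lambda(y,\omega)=Sy+\abs\omega\,\kappa(y/\abs\omega),\qquad m(y,\omega)=M(\Lambda,\omega).
\]
By (a), $m$ takes the required values. By Lemma~\ref{lem:ext}, it remains to show that $m$ extends to an element of $\Sc(C^\circ\times\R^d)$. Put $w=1+\abs y+\abs\omega$. Since $\mu\Lambda=y$, and by (c), we have
\begin{equation}\label{eq:Lambda}
w\leq c(1+\abs\Lambda+\abs\omega),\qquad\dist((\Lambda,\omega),Z)\leq c\abs\omega.
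\end{equation}
Let $\partial^\alpha$ be a partial derivative on $V\times\R^d$, and let $D^\alpha$ be the derivative on $\R^n\times\R^d$ obtained from it by replacing each direction $e\in V$ with $Se$. As $\kappa$ takes its values in $K$, the chain rule gives
\[
\partial^\alpha m(y,\omega)=(D^\alpha M)(\Lambda,\omega)+\sum_ib_i(y,\omega)\,u_i(\Lambda,\omega).
\]
Here the sum is finite, each $u_i$ is a derivative of some $\partial_vM$ with $v\in K$, and each $b_i$ is a product of derivatives of components of $\abs\omega\kappa(y/\abs\omega)$. By (b), $\abs{b_i}\leq c(w/\abs\omega)^{N_0}$ for some $N_0$. By~\eqref{eq:flat} and~\eqref{eq:Lambda}, the sum is therefore $O(\abs\omega w^{-N})$ for every $N$.

The first term is rapidly decreasing by~\eqref{eq:Lambda}. If $(y,\omega)\to(y_0,0)$, then $\Lambda$ stays bounded by~\eqref{eq:Lambda} and properness, and its cluster points lie in the polytope $P_{y_0}$. By {\bf1}, $D^\alpha M(\,\cdot\,,0)$ is constant on $P_{y_0}$, so the first term has a limit. Thus every derivative of $m$ is rapidly decreasing and extends continuously to $C^\circ\times\R^d$, as we wanted.
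\end{proof}

Let $\Fc_d$ be the closed subspace of the $F\in\Sc(U\times\R^d)$ such that, for each $\omega\neq0$, $c_\gamma(F,\omega)$ depends only on $\mu\gamma$. For rational $\mu$, the two lemmas provide a linear map $\Ec\colon\Fc_d\to\Sc(V\times\R^d)$ such that
\begin{equation}\label{eq:E}
\Ec F(\abs\omega\mu\bar\gamma,\omega)=c_\gamma(F,\omega),\qquad\Ec F(\mu\lambda,0)=F(\lambda,0)\quad(\lambda\in\R_+^n).
\end{equation}
The second identity is obtained by letting $\omega\to0$ and $\abs\omega\bar\gamma\to\lambda$ in Lemma~\ref{lem:descent}.

\begin{theorem}\label{thm:Sconst}
If $\Lc$ is isospectral and rational, and its blocks do not depend on $\theta$, then $\Lc$ satisfies $(S)$.
\end{theorem}

\begin{proof}
Let $f=\Kc(m)\in\Sc(G)$. As observed after~\eqref{eq:kernel}, $\hat f(\xi,\omega)$ depends on $\xi$ only through the lengths of its components in the blocks. This holds for almost every $\omega$, hence for every $\omega$ by continuity. Choose orthonormal vectors $\eps_1,\dots,\eps_n$, with $\eps_j$ in the block of the $j$-th column, and put
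\[
F(\rho,\omega)=\hat f\Big(\sum_j\sqrt{a_j\rho_j}\,\eps_j,\omega\Big).
\]
Then $F\in\Sc(U\times\R^d)$ by Lemma~\ref{lem:even}. For any frame, the vectors $\xi$ and $\sum_j\sqrt{a_j\rho_j(\xi)}\,\eps_j$ have components of the same length in each block, so that $\hat f(\xi,\omega)=F(\rho(\xi),\omega)$. By~\eqref{eq:kernel} and the orthonormality of the Laguerre functions,
\[
m(\abs\omega\mu\bar\gamma,\omega)=c_\gamma(F,\omega)
\]
for all $\gamma$ and almost every $\omega$. The right-hand side is continuous for $\omega\neq0$, so $F\in\Fc_d$. By~\eqref{eq:E} and~\eqref{eq:beta}, $m=\Ec F$ almost everywhere.
\end{proof}

\subsection{The General Case}\label{sub:general}

When the blocks move with $\theta$, the preceding construction gives a multiplier which is smooth in polar coordinates. To return to Cartesian coordinates we subtract Taylor terms in $\omega$ one at a time, an idea due to Geller~\cite{Gel} (cf.~also~\cite{ADR1,C2}). Observe that the linear maps of Lemmas~\ref{lem:ext}, \ref{lem:even}, \ref{lem:mehler} and~\ref{lem:descent} are continuous, by their construction and the closed graph theorem. Hence so is $\Ec$.

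\begin{theorem}\label{thm:S}
If $\Lc$ is isospectral and rational, then it satisfies $(S)$.
\end{theorem}

\begin{proof}
{\bf1.} Let $f=\Kc(m)\in\Sc(G)$. Choose the $\eps_j$ as above in the blocks at $\theta$, which are also the blocks at $-\theta$, and define, for $r\in\R$,
\[
F_\theta[f](\rho,r)=\hat f\Big(\sum_j\sqrt{a_j\rho_j}\,\eps_j,r\theta\Big).
\]
The projectors onto the blocks are smooth in $\theta$, so the $\eps_j$ can be chosen locally smooth. The previous proof now shows the following. The function $F_\theta[f]$ does not depend on the choice of the $\eps_j$, it satisfies $\hat f(\xi,r\theta)=F_\theta[f](\rho(\xi),r)$ for the frames at $\theta$, and $\theta\mapsto F_\theta[f]$ is a smooth map into $\Fc_1$. Moreover, $m_\theta=\Ec F_\theta[f]\in\Sc(V\times\R)$ is smooth in $\theta$, and
\[
\tilde m(y,r\theta)=m_\theta(y,r)\qquad(r>0)
\]
is a representative of $m$. By Lemma~\ref{lem:ext}, it suffices to prove that $\tilde m$ extends to an element of $\Sc(C^\circ\times\R^d)$.

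If $h\in\Sc(V\times\R^d)$, then $\Kc(h)\in\Sc(G)$ by Hulanicki's theorem, so the above applies to $\Kc(h)$. In this case $\Ec F_\theta[\Kc(h)](rp,r)=h(rp,r\theta)$ for all $p\in\Gamma$ and $r>0$, by continuity. Letting $r\to0$ and using~\eqref{eq:E}, we get
\begin{equation}\label{eq:zero}
\widehat{\Kc(h)}(\xi,0)=h(Q(\xi),0).
\end{equation}

{\bf2.} We construct $h_N\in\Sc(V\times\R^d)$ such that $f_N=f-\Kc(h_N)$ satisfies $\partial_\omega^\alpha\hat f_N(\,\cdot\,,0)=0$ for $\abs\alpha<N$. Start with $h_0=0$. Given $h_N$, the function $F'_\theta=r^{-N}F_\theta[f_N]$ belongs to $\Fc_1$, and by~\eqref{eq:E}
\[
\frac1{N!}(\theta\cdot\partial_\omega)^N\hat f_N(\xi,0)=F'_\theta(\rho(\xi),0)=\Ec F'_\theta(Q(\xi),0).
\]
Every $\partial_\omega^\alpha$ with $\abs\alpha=N$ is a linear combination of operators $(\theta\cdot\partial_\omega)^N$. Hence there are $b_\alpha\in\Sc(V\times\R^d)$ such that $\partial^\alpha_\omega\hat f_N(\xi,0)=\alpha!\,b_\alpha(Q(\xi),0)$. Since $\widehat{\Kc(\omega^\alpha b_\alpha)}=\omega^\alpha\widehat{\Kc(b_\alpha)}$, formula~\eqref{eq:zero} shows that we may take $h_{N+1}=h_N+\sum_{\abs\alpha=N}\omega^\alpha b_\alpha$.

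{\bf3.} Fix $N$. The smooth functions $m_\theta(y,r)-h_N(y,r\theta)$ and $r^N\Ec F'_\theta(y,r)$ agree at the points $(rp,r)$ with $p\in\Gamma$ and $r>0$. By Lemma~\ref{lem:flat}, they have the same Taylor series on $C^\circ\times\{0\}$. Therefore
\[
(\tilde m-h_N)(y,r\theta)=r^Nu_\theta(y,r)\qquad(y\in C^\circ,\ r>0),
\]
where $\theta\mapsto u_\theta$ is a smooth map into $\Sc(C^\circ\times\R)$. Each derivative in $\omega$ is a combination, with coefficients smooth in $\theta$, of $\partial_r$ and of $r^{-1}$ times derivatives along the sphere. So the derivatives of $\tilde m-h_N$ of order less than $N$ are rapidly decreasing on $C^\circ\times(\R^d\setminus\{0\})$, and tend to $0$ uniformly as $\omega\to0$. As $N$ is arbitrary, the proof is complete.
\end{proof}

In view of Remark~\ref{rem:compare}, Theorem~\ref{thm:S} contains~\cite[Theorem 6.2]{C2}, while Theorem~\ref{thm:chi} and Lemma~\ref{lem:RL} contain~\cite[Theorem 5.3]{C2}. They also show that the continuity of $\chi$, obtained in~\cite[Theorem 5.2]{C2} for constant blocks, persists when the blocks move.

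\section{$H$-Type Groups}\label{sec:H}

Suppose now that $G$ is of $H$-type. Thus $\gf_1$ and $\gf_2^*$ carry scalar products such that the maps $J_\omega$ defined by $\langle J_\omega x,x'\rangle=\omega([x,x'])$ satisfy $J_\omega^2=-\abs\omega^2$. Let $\gf_1=\bigoplus_{\eta\in H}\vf_\eta$ be an orthogonal decomposition into non-zero, mutually commuting subspaces, and let $\Delta_\eta$ be minus the sum of the squares of an orthonormal basis of $\vf_\eta$. For a linear map $\mu\colon\R^H\to\R^k$ which is proper on $\R_+^H$, consider the family
\[
\Lc^\mu=\big(\mu((\Delta_\eta)_{\eta\in H}),-iT_1,\dots,-iT_d\big).
\]
This is the family denoted by $L(\Lc_A)$ in~\cite[Section 7]{C2}.

Each $J_\theta$ restricts to an orthogonal complex structure on each $\vf_\eta$. Hence $\vf_\eta$ has an orthonormal basis made of pairs $X_j$, $Y_j=J_\theta X_j$, say $n_\eta$ of them, and together these bases form a frame at $\theta$. So $\Lc^\mu$ is isospectral, and its matrix is obtained by repeating $n_\eta$ times the $\eta$-th column of $\mu$. The repetition affects neither properness nor rationality. The blocks are sums of some of the $\vf_\eta$, so that they do not depend on $\theta$. We write $\mathbf n=(n_\eta)_{\eta\in H}$.

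\begin{theorem}[{\cite[Theorem 7.4]{C2}}]\label{thm:main}
For the family $\Lc^\mu$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\chi$ has a continuous representative;
\item[(ii)] property $(RL)$ holds;
\item[(iii)] every $m\in L^\infty(\beta)$ with $\Kc(m)\in\Sc(G)$ has a continuous representative;
\item[(iv)] property $(S)$ holds;
\item[(v)] the family is functionally complete;
\item[(vi)] $\dim_\Q\mu(\Q^H)=\dim_\R\mu(\R^H)$.
\end{enumerate}
Whether or not they hold, there is $\mu'$ such that $\Lc^{\mu'}$ is functionally complete and functionally equivalent to $\Lc^\mu$.
\end{theorem}

\begin{proof}
{\bf(vi) $\implies$ (i) $\implies$ (ii) $\implies$ (iii).} The first two implications are Theorem~\ref{thm:chi} and Lemma~\ref{lem:RL}, and the third is trivial.

{\bf(vi) $\implies$ (iv) $\implies$ (v).} These are Theorem~\ref{thm:Sconst} and Lemma~\ref{lem:complete}.

{\bf The last assertion.} Here and in the next step we follow the idea of~\cite[Proposition 7.3]{C2}. Let $\mu'$ be an integer matrix whose kernel is the real span of $\ker\mu\cap\Z^H$. It is proper on $\R^H_+$, because $\ker\mu'\subseteq\ker\mu$, and it satisfies (vi). So $\Lc^{\mu'}$ is functionally complete. Since $\mu$ and $\mu'$ have the same kernel in $\Z^H$, the formula
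\[
b\big(\abs\omega\mu(\mathbf n+2\gamma),\omega\big)=\big(\abs\omega\mu'(\mathbf n+2\gamma),\omega\big)\qquad(\gamma\in\N^H,\ \omega\neq0)
\]
defines a Borel function $b$, which we extend by $0$. By~\eqref{eq:beta}, the spectral measure of $((\Delta_\eta),-iT_1,\dots,-iT_d)$ is carried by the points $(\abs\omega(\mathbf n+2\gamma),\omega)$ with $\omega\neq0$. Hence $b(\Lc^\mu)=\Lc^{\mu'}$. Exchanging $\mu$ and $\mu'$, we see that the two families are functionally equivalent.

{\bf(iii) or (v) $\implies$ (vi).} For each component $b_i$ of $b$, the operator $b_i(\Lc^\mu)$ is a differential operator. With $e(\lambda)=e^{-\abs\lambda^2}$, the function $b_ie$ is bounded by properness, and its kernel $b_i(\Lc^\mu)\Kc(e)$ is a Schwartz function. Thus either assumption provides a continuous $\tilde b$ which equals $b$ almost everywhere. By~\eqref{eq:beta} and continuity, $\tilde b$ satisfies the formula defining $b$ for all $\gamma$ and all $\omega\neq0$. Letting $\omega\to0$ and $\abs\omega(\mathbf n+2\gamma)\to\lambda$, we obtain
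\[
\tilde b(\mu\lambda,0)=(\mu'\lambda,0)\qquad(\lambda\in\R^H_+).
\]
Since $\R_+^H$ has interior points, this forces $\ker\mu\subseteq\ker\mu'$. So $\ker\mu$ is spanned by integer vectors, which is (vi).
\end{proof}

\end{document}
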